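# A short semigroup proof of the sharp shift Harnack theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Chewi proved a chain of implications for the Langevin diffusion. It leads from a two-sided Hessian bound, through sharp gradient-entropy and shift Harnack inequalities, to an upper Hessian bound. We give a short, self-contained proof of the whole chain with the same constants. The first implication is one application of Cauchy–Schwarz. The middle implications are elementary facts about one function of a real variable. The last follows by computing the variance of a coordinate. We also show that the upper Hessian bound implies the other inequalities when $\nabla^2V\succeq-3\beta I$, but not in general.

## 1. Introduction

Let $V:\mathbb R^d\to\mathbb R$ be smooth. Let $P_t$ be the Markov semigroup of the (non-explosive) diffusion
$$dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t ,$$
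with generator $L=\Delta-\nabla V\cdot\nabla$. Fix $\beta>0$. For $t>0$ and $x,v\in\mathbb R^d$, write
$$\mu=\delta_xP_t,\qquad \mu_v=\mu*\delta_v,\qquad c=c_t=\frac{\beta}{1-e^{-2\beta t}} .$$
Thus $\mu(f)=P_tf(x)$ and $\mu_v(f)=\mu(f(\cdot+v))$. Put $\operatorname{Ent}_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$. The Rényi divergence is $\mathsf R_q(\nu\|\mu)=\frac1{q-1}\log\int(d\nu/d\mu)^q\,d\mu$, and $\mathsf{KL}$ is relative entropy. Both are $+\infty$ unless $\nu\ll\mu$.

Consider the following properties. The five in the middle are required for all $t,x,v$ and all Borel $f>0$. In (LGE), $f$ is smooth and $f,\nabla f\in L^1(\mu)$, so that both sides are defined.

$$
\begin{array}{ll}
(\mathrm{CurvBdd}) & -\beta I\preceq\nabla^2V\preceq\beta I,\\[3pt]
(\mathrm{LGE}) & |\mu(\nabla f)|^2\le 2c\,\mu(f)\operatorname{Ent}_\mu f,\\[3pt]
(\mathrm{SH}_p) & \mu_v(f)^p\le \exp\!\big(\tfrac{p}{p-1}\,\tfrac c2|v|^2\big)\,\mu(f^p),\\[3pt]
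(\mathrm{SRT}_q) & \mathsf R_q(\mu_v\|\mu)\le q\,\tfrac c2|v|^2,\\[3pt]
(\mathrm{SH}_{\log}) & \mu_v(f)\le\log\mu(e^f)+\tfrac c2|v|^2,\\[3pt]
(\mathrm{SRT}_1) & \mathsf{KL}(\mu_v\|\mu)\le \tfrac c2|v|^2,\\[3pt]
(\mathrm{CurvUB}) & \nabla^2V\preceq\beta I .
\end{array}
$$

**Theorem 1** (Altschuler–Chewi [AC, Theorem 1.1]). *We have*
$$(\mathrm{CurvBdd})\Rightarrow(\mathrm{LGE})\Leftrightarrow[\forall p>1\ (\mathrm{SH}_p)]\Rightarrow[\exists p>1\ (\mathrm{SH}_p)]\Rightarrow(\mathrm{SH}_{\log})\Rightarrow(\mathrm{CurvUB}).$$
*Moreover, $(\mathrm{SH}_p)\Leftrightarrow(\mathrm{SRT}_q)$ for $p>1$ and $q=p/(p-1)$, and $(\mathrm{SH}_{\log})\Leftrightarrow(\mathrm{SRT}_1)$.*

### Previous proofs

Wang [W1] introduced shift Harnack inequalities and proved them by coupling and change of measure. The sharp constants and the implication to (CurvUB) are due to [AC]. I know of no later simplification of their proof, which has three parts.

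1. They prove $(\mathrm{SRT}_q)$ by constructing a shifted auxiliary process and optimizing the shift. The divergence between the two processes is bounded in three alternative ways: by the shifted composition rule and a discretization limit, by Girsanov's theorem, or by differentiating along two Fokker–Planck equations.
2. Duality gives $(\mathrm{SH}_p)$. Two results of Wang [W2, Proposition 1.3.2 and Theorem 1.3.5] are then quoted to reach (LGE) and $(\mathrm{SH}_{\log})$.
3. To obtain (CurvUB), they expand both sides of $(\mathrm{SH}_{\log})$ to second order in time, with a tuned time-dependent shift, and identify the result using $\Gamma_2$ calculus.

### What is new

* **Step 1** proves (LGE) directly from two identities and Cauchy–Schwarz. It needs no auxiliary process, change of measure, discretization or Rényi divergence. A semigroup proof was attempted in [AC, §5.3], but it required an unproved bound $|P_s\nabla f|\le e^{\beta s}|\nabla P_sf|$. We need no such bound.
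* **Step 2** obtains all the middle implications from a single function $\Psi$. This replaces both quoted results and also yields a Cramér–Rao inequality.
* **Step 3** applies that inequality to a coordinate function. The expansion of the nonlinear inequality and the $\Gamma_2$ calculus are replaced by the computation of two moments.

Section 4, which is not needed for Theorem 1, answers the question in [AC] of whether (CurvUB) implies the other inequalities.

Several ingredients are borrowed. Identity (3) below is the standard Bakry–Émery interpolation [BGL, §5.5]. Identity (4) is a semigroup counterpart of the integration by parts formulas of Driver [D] and Wang [W1], and its weight $\sinh(\beta s)$ is the optimal shift profile of [AC]. Varying the exponent and the shift together comes from [W1, Proposition 2.3], and iterating over powers of $p$ is also Wang's idea. For the functional form of the Cramér–Rao inequality, see [CP, Appendix A].

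## 2. Standard preliminaries

**Test functions.** Let $\mathcal T=\mathbb R+C_c^\infty(\mathbb R^d)$. It suffices to check (LGE), $(\mathrm{SH}_p)$ and $(\mathrm{SH}_{\log})$ for positive $f\in\mathcal T$.

For (LGE), we may assume $\operatorname{Ent}_\mu f<\infty$. Apply dominated convergence to $1+\chi(\cdot/n)(f-1)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ near $0$.

For the other two, a Borel function with values in a compact subinterval of $(0,\infty)$ is a bounded $(\mu+\mu_v)$-a.e. limit of positive test functions. For general $f$, use $\min(f,n)+\varepsilon$ and let $\varepsilon\downarrow0$, then $n\uparrow\infty$. Adding a constant to $f$ does not change $(\mathrm{SH}_{\log})$, so positivity plays no role there when $f$ is bounded.

**Dynkin's formula.** Let $F$ be bounded and continuous on $[0,t]\times\mathbb R^d$ and smooth for $s<t$, with $(\partial_s+L)F$ bounded. For $X_0=x$, Itô's formula gives
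$$\mathbb E\,F(t,X_t)-F(0,x)=\mathbb E\int_0^t(\partial_s+L)F(s,X_s)\,ds. \tag{1}$$

**Duality.** For conjugate exponents $p,q>1$, the duality of $L^p$ with $L^q$ and the Donsker–Varadhan formula state that
$$\mathsf R_q(\nu\|\mu)=\sup_f\log\frac{\nu(f)^p}{\mu(f^p)},\qquad \mathsf{KL}(\nu\|\mu)=\sup_f\{\nu(f)-\log\mu(e^f)\},\tag{2}$$
with suprema over bounded Borel $f>0$. If $\mu(A)=0<\nu(A)$, the functions $1+n\mathbf 1_A$ show that both suprema are infinite, as required.

Taking $\nu=\mu_v$ in (2) gives the last sentence of Theorem 1.

## 3. Proof of the chain of implications

### Step 1. (CurvBdd) implies (LGE)

Fix $t$, $x$ and a positive $f\in\mathcal T$. Put $u(s,\cdot)=P_{t-s}f$.

We use the usual regularity for a smooth Lipschitz drift. The function $u$ is smooth for $s<t$ and solves Kolmogorov's equation $(\partial_s+L)u=0$. Also $u\ge\inf f>0$, and $u,\nabla u$ are bounded and continuous on $[0,t]\times\mathbb R^d$. (For $\nabla u$, differentiate under the expectation: the Jacobian of the flow solves $\dot J=-\nabla^2V(X)J$, so it is bounded on $[0,t]$.)

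The chain rule and differentiation of Kolmogorov's equation give
$$(\partial_s+L)(u\log u)=\frac{|\nabla u|^2}{u},\qquad(\partial_s+L)\nabla u=\nabla^2V\,\nabla u .$$
Apply (1) to $u\log u$ and to $\sinh(\beta s)\nabla u$. With integrands evaluated at $(s,X_s)$,
$$\operatorname{Ent}_\mu f=\mathbb E\int_0^t\frac{|\nabla u|^2}{u}\,ds, \tag{3}$$
$$\sinh(\beta t)\,\mu(\nabla f)=\mathbb E\int_0^tA_s\nabla u\,ds,\qquad A_s=\beta\cosh(\beta s)I+\sinh(\beta s)\nabla^2V. \tag{4}$$
By (CurvBdd), $\|A_s\|_{\rm op}\le\beta e^{\beta s}$. By the Markov property, $\mathbb E\,u(s,X_s)=\mu(f)$. Cauchy–Schwarz therefore gives
$$
\begin{aligned}
\sinh^2(\beta t)\,|\mu(\nabla f)|^2&\le\Big(\mathbb E\int_0^t\beta^2e^{2\beta s}\,u\,ds\Big)\Big(\mathbb E\int_0^t\frac{|\nabla u|^2}{u}\,ds\Big)\\
&=\frac\beta2\,(e^{2\beta t}-1)\,\mu(f)\operatorname{Ent}_\mu f .
\end{aligned}
$$
Since $\frac\beta2(e^{2\beta t}-1)=2c\sinh^2(\beta t)$, this is (LGE).

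### Step 2. The middle implications

This step works for any fixed probability measure $\mu$ and any $c>0$. For $h\in\mathcal T$, $z\in\mathbb R^d$ and $r>0$, define
$$k_r=r\,h(\cdot-rz),\qquad \Psi(r)=\frac1r\log\mu(e^{k_r})+\frac c2\,r|z|^2,\qquad\Psi(0)=\mu(h).$$
As $r\downarrow0$, we have $k_r=rh-r^2z\cdot\nabla h+O(r^3)$ uniformly. Hence
$$\Psi(r)=\Psi(0)+r\Big[\tfrac12\operatorname{Var}_\mu h-z\cdot\mu(\nabla h)+\tfrac c2|z|^2\Big]+O(r^2). \tag{5}$$
In particular, $\Psi$ is continuous at $0$.

Fix $r>0$ and $p>1$, and write $k=k_r$, $f=e^k$, $w=rz$ and $v=\frac{p-1}{p}w$. By definition,
$$r\,\partial_rk_r=k-w\cdot\nabla k,\qquad k_{r/p}=\tfrac1p\,k(\cdot+v),\qquad rh=k(\cdot+w).$$
These three identities give, respectively,
$$
\begin{aligned}
r^2\mu(f)\,\Psi'(r)&=\operatorname{Ent}_\mu f-w\cdot\mu(\nabla f)+\tfrac c2|w|^2\mu(f),\\
r\,[\Psi(r)-\Psi(r/p)]&=\log\mu(f)-p\log\mu_v(f^{1/p})+\tfrac p{p-1}\,\tfrac c2|v|^2,\\
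r\,[\Psi(r)-\Psi(0)]&=\log\mu(e^k)-\mu_w(k)+\tfrac c2|w|^2 .
\end{aligned}
$$
As $(h,z)$ ranges over $\mathcal T\times\mathbb R^d$, so does $(k,w)$. For fixed $f$, the minimum over $w$ of the first right-hand side is $\operatorname{Ent}_\mu f-|\mu(\nabla f)|^2/(2c\,\mu(f))$. We obtain the following dictionary, where the conditions on the right are required for all $h$, $z$ and $r>0$:
$$
\begin{aligned}
(\mathrm{LGE})&\iff\Psi'(r)\ge0,\\
(\mathrm{SH}_p)&\iff\Psi(r/p)\le\Psi(r),\\
(\mathrm{SH}_{\log})&\iff\Psi(0)\le\Psi(r).
\end{aligned}
$$
So (LGE) and $[\forall p>1\ (\mathrm{SH}_p)]$ are equivalent: both say that every $\Psi$ is nondecreasing. If $(\mathrm{SH}_p)$ holds for just one $p>1$, then $\Psi(r)\ge\Psi(r/p^n)\to\Psi(0)$, which is $(\mathrm{SH}_{\log})$.

Finally, $(\mathrm{SH}_{\log})$ forces the bracket in (5) to be nonnegative. Taking $z=\mu(\nabla h)/c$ gives the Cramér–Rao inequality
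$$\operatorname{Var}_\mu h\ge\frac{|\mu(\nabla h)|^2}{c}\qquad(h\in\mathcal T). \tag{6}$$

### Step 3. Inequality (6) implies (CurvUB)

For $g\in C_c^\infty$, all the functions $L^ng$ lie in $C_c^\infty$. Iterating (1) gives
$$P_tg=g+tLg+\tfrac{t^2}2L^2g+O(t^3).$$
Fix $x$ and a unit vector $e$. Choose $h\in C_c^\infty$ with $h(y)=e\cdot(y-x)$ near $x$, and put $b=-\partial_eV$. Near $x$,
$$\nabla h=e,\qquad Lh=b,\qquad L(h^2)=2+2hb .$$
Since $h(x)=0$, it follows that $L^2(h^2)(x)=2b(x)^2+4\partial_eb(x)$. Thus, at the point $x$,
$$P_t\nabla h=e+O(t^2),\qquad P_th=tb+O(t^2),\qquad P_t(h^2)=2t+t^2(b^2+2\partial_eb)+O(t^3).$$
Since $1/c_t=2t-2\beta t^2+O(t^3)$, inequality (6) reads
$$2t-2t^2\,\partial_e^2V(x)\ \ge\ 2t-2\beta t^2+O(t^3).$$
Letting $t\downarrow0$ gives $\partial_e^2V(x)\le\beta$. This completes the proof of Theorem 1. ∎

**Remark.** The theorem also holds for $V\in C^2$. In Step 1, mollify $V$. The Hessian bounds persist and the drifts converge uniformly, so the diffusions converge by Grönwall's lemma and (LGE) passes to the limit for test functions.

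In Step 3, $L(h^2)$ agrees with a test function up to a bounded remainder $g(y)=o(|y-x|^2)$. For each $\varepsilon>0$, $|g|$ is dominated by a test function equal to $\varepsilon|y-x|^2$ near $x$, so $P_tg(x)=o(t)$. The three expansions then hold with errors $o(t)$, $o(t)$ and $o(t^2)$, which suffices.

## 4. When does the chain close?

Altschuler and Chewi ask whether (CurvUB) implies (LGE) or $(\mathrm{SH}_p)$. Step 1 gives a partial positive answer with no further work.

**Proposition 2.** *Suppose $\nabla^2V\succeq-KI$ for some $K>0$. If $K\le3\beta$, then (CurvUB) is equivalent to each of* (LGE), $(\mathrm{SH}_p)$, $(\mathrm{SRT}_q)$, $(\mathrm{SH}_{\log})$ *and* $(\mathrm{SRT}_1)$. *For arbitrary $K$, the same holds with these five inequalities restricted to $0<t\le2/K$.*

*Proof.* Assume (CurvUB). Step 1 uses only that $\nabla^2V$ is bounded and that $\|A_s\|_{\rm op}\le\beta e^{\beta s}$ for $0<s\le t$. The bound $A_s\preceq\beta e^{\beta s}I$ follows from (CurvUB). The bound $A_s\succeq-\beta e^{\beta s}I$ holds whenever
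$$K\le\beta+2\beta\coth(\beta s).$$
Since $\coth a\ge\max(1,1/a)$ for $a>0$, this is true if $K\le3\beta$ or $s\le2/K$. Hence (LGE) holds in the stated range of times. Duality and Step 2 work at each fixed time, and Step 3 uses only small times. ∎

In general the answer is negative. A steep drop in the potential can nearly empty an interval while a translate of that interval keeps its mass.

**Proposition 3.** *For every $\beta>0$ there is a smooth $V:\mathbb R\to\mathbb R$, with $V''$ bounded, $V''\le\beta$ and $\int e^{-V}<\infty$, for which $(\mathrm{SH}_{\log})$ fails. By Theorem 1, all five functional inequalities then fail.*

*Proof.* Fix a smooth nondecreasing $\phi$ with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[2,\infty)$. For $K>1$, define $V$ by
$$V'(y)=\beta y-K\phi(y).$$
Then $V''=\beta-K\phi'$ is bounded and at most $\beta$, and $e^{-V}$ is integrable. Start the diffusion at $0$. The constants $\delta,C,C'$ below do not depend on $K$.

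Until it leaves $[-1,1]$, the diffusion is an Ornstein–Uhlenbeck process that does not depend on $K$. That process stays in $(-1,1)$ up to time $1$ with some probability $\delta>0$. Hence $\mathbb P(|X_t|\le1)\ge\delta$ for all $t\le1$.

Next fix $\psi$ with $\psi'\in C_c^\infty$ and $\psi'\ge\mathbf 1_{[2,4]}$. Then $\psi$ is bounded, and
$$L\psi=\psi''-\beta y\,\psi'+K\phi\,\psi'\ge K\mathbf 1_{[2,4]}-C .$$
By (1), $K\int_0^1\mathbb P(X_t\in[2,4])\,dt\le C'$. So for some $t\in[\frac12,1]$, the law $\mu$ of $X_t$ satisfies $K\mu([2,4])\le2C'$.

At this time, $(\mathrm{SH}_{\log})$ with $v=3$ and $f=1+(\log K)\mathbf 1_{[2,4]}$ would give
$$\delta\log K\le\log(1+2C')+\tfrac92\,c_{1/2}.$$
This is false for large $K$. ∎

Adding $\frac\beta2(y_2^2+\dots+y_d^2)$ to $V$ gives a counterexample in every dimension.

## References

[AC] J. M. Altschuler and S. Chewi, *Shifted composition II: shift Harnack inequalities and curvature upper bounds*, arXiv:2401.00071.

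[BGL] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[CP] S. Chewi and A.-A. Pooladian, *An entropic generalization of Caffarelli's contraction theorem via covariance inequalities*, arXiv:2203.04954.

[D] B. K. Driver, *Integration by parts for heat kernel measures revisited*, J. Math. Pures Appl. 76 (1997), 703–737.

[W1] F.-Y. Wang, *Integration by parts formula and shift Harnack inequality for stochastic equations*, Ann. Probab. 42 (2014), 994–1019.

[W2] F.-Y. Wang, *Harnack Inequalities for Stochastic Partial Differential Equations*, Springer, 2013.
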